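# Determinantal Siegel modular forms vanishing on Prym varieties

Claude

*Autonomous unpublished manuscript*

We give explicit equations for the period matrices of Prym varieties. They are minors of a matrix built from the first and third derivatives of odd theta functions at the origin. In every dimension $g\ge 21$ the Prym locus is an irreducible component of their zero set, so in these dimensions they solve the weak Prym–Schottky problem by explicit modular forms.

Let $\mathcal P_g\subset\mathcal A_g$ be the closure of the locus of Prym varieties of étale double covers of curves of genus $g+1$. It is irreducible, fills $\mathcal A_g$ for $g\le5$, and has dimension $3g$ for $g\ge5$ [B1], [B2]. For an odd characteristic $\xi$, write
$$\vartheta[\xi](z,\Omega)=\ell_\xi(z)+m_\xi(z)+\cdots$$
with $\ell_\xi$ linear and $m_\xi$ cubic, and let $F_\xi$ be the restriction of $m_\xi$ to the hyperplane $\ell_\xi=0$. McCrory, Shifrin and Varley [MSV] established the transformation law of $F_\xi$ and showed that it is a Fermat cubic for a general Jacobian. We determine it for a general Prym variety. There $\xi$ corresponds to two odd theta characteristics of the base curve $C$, with sections $s$ and $t$, and $F_\xi$ is the cubing map of the canonical ring of $C$ modulo $(s^2,t^2)$. This Artinian ring comes with a two-parameter deformation, namely the canonical ring itself, and the deformation can be detected by linear algebra.

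The main result is as follows. Let $F_{ijk}$ be the third derivatives of $F_\xi$ in a basis of the hyperplane, and consider the linear system
$$\sum_{p=1}^{g-1}\big(F_{ijp}X^p_{kl}+F_{klp}X^p_{ij}-F_{ikp}X^p_{jl}-F_{jlp}X^p_{ik}\big)=0\tag{$*$}$$
in unknowns $X^p_{ij}=X^p_{ji}$. For a suitable choice of bases the $F_{ijk}$ are scalar Siegel modular forms. *For $g\ge6$ and all odd $\xi$, the minors of size $3\binom g3-1$ of $(*)$ vanish on $\mathcal P_g$. For $g\ge21$, $\mathcal P_g$ is a generically reduced irreducible component of their zero scheme* (Theorem 5.3.1). We do not settle the component statement for $6\le g\le20$, and we do not determine the other components.

Several geometric characterizations of Prym varieties are known. Beauville and Debarre [BD] showed that $\mathcal P_g$ is a component of the locus where the Kummer variety has a quadrisecant plane. Debarre [D] showed that it is a component of an Andreotti–Mayer locus for $g\ge7$. Grushevsky and Krichever [GK] characterized it by a symmetric pair of quadrisecants (cf. [K] for covers with two branch points). These conditions involve auxiliary points or vectors, which must be eliminated before one has equations in $\Omega$. For Jacobians an explicit weak solution was given by Farkas, Grushevsky and Salvati Manni [FGS]. We know of no earlier one for Prym varieties in any dimension $g\ge6$.

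Cubics attached to linear sections of canonical curves were studied by Iliev and Ranestad [IR]. The space of quartics that we use to detect them comes from work on small tangent spaces of Hilbert schemes [IE], [J], [Sz]. Our degeneration is related to the use of graph curves for the Wahl map in [CHM].

In §1 we interpret $(*)$ and define the modular forms. In §2 we compute the cubic of a Prym variety and prove that the forms vanish. The rest of the paper computes the tangent space of their zero scheme at one point of $\mathcal P_g$. In §3 we find the theta divisor of a generalized Prym variety attached to a square grid on a torus. In §4 we solve $(*)$ for a limit of its cubic. In §5 we use the heat equation to finish the proof, and in §6 we list what remains open.

## 1. The equations

### 1.1 The matrix $W_F$

Let $E$ be a complex vector space of dimension $n=g-1$. A form $F$ of degree $k$ on $E$ defines a linear function on $S^kE$ by $F[x_1\cdots x_k]=\partial_{x_1}\cdots\partial_{x_k}F$. For a cubic $F$, let
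$$I=\{q\in S^2E\mid F[qx]=0\text{ for all }x\in E\}.$$
We call $F$ *concise* if $\partial_xF\neq0$ for all $x\ne0$. In that case $x\mapsto F[x\,\cdot\,]$ identifies $E$ with $I^\perp\subset(S^2E)^*$.

For concise $F$, let $Q(F)$ be the space of quartics $G$ with $G[qq']=0$ for all $q,q'\in I$. Each $G\in Q(F)$ determines a linear map $\varphi_G:I\to E$ by
$$G[qp]=F[\varphi_G(q)p],\qquad p\in S^2E.$$
It follows at once that, for $x_a\in E$ and $q_a\in I$,
$$\textstyle\sum x_aq_a=0\quad\Longrightarrow\quad\sum x_a\varphi_G(q_a)\in I.\tag{1.1.1}$$
For $l\in E^*$ the product $lF$ lies in $Q(F)$, and $\varphi_{lF}$ is the restriction of the derivation $\partial_l$ of $S^\bullet E$ extending $l$. We put $d(F)=\dim Q(F)-n$.

For any cubic $F$, let $W_F:\operatorname{Hom}(S^2E,E)\to(E^*)^{\otimes4}$ be the linear map given by the left side of $(*)$. It depends linearly and $\mathrm{GL}(E)$-equivariantly on $F$.

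**1.1.2 Lemma.** *If $F$ is concise, then $\operatorname{rank}W_F=3\binom g3-d(F)$.*

*Proof.* To $X$ associate the symmetric bilinear form
$$G_X(p,p')=F[X(p)p']+F[X(p')p]$$
on $S^2E$. The equation $W_F(X)=0$ says that $G_X(xy,zw)$ is symmetric in $x,y,z,w$, that is, that $G_X$ is a quartic. The map $X\mapsto G_X$ is the multiplication $(S^2E)^*\otimes I^\perp\to S^2((S^2E)^*)$. Its kernel is $\Lambda^2I^\perp$, and its image consists of the forms vanishing on $I\times I$. Hence $\dim\ker W_F=\binom n2+n+d(F)$, and the rank is $(n-1)\binom{n+1}2-d(F)$. Q.E.D.

From now on $r=3\binom g3-2$.

### 1.2 First order deformations

Suppose $\operatorname{rank}W_F\le r$. We call a cubic $F'$ *tangent at $F$* if all minors of size $r+1$ of $W_{F+tF'}$ are divisible by $t^2$. Such cubics form a vector space. By equivariance it contains $l\,\partial_vF$ for all $l\in E^*$ and $v\in E$.

**1.2.1 Lemma.** *Let $F$ be concise with $d(F)=2$, and let $F'$ be tangent at $F$. If $q_a,q_a'\in I$ and $\sum q_aq'_a=0$, then for all $G\in Q(F)$,*
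$$F'\Big[\sum\varphi_G(q_a)q_a'+\varphi_G(q'_a)q_a\Big]=0.$$

*Proof.* Write $G=G_X$ with $X\in\ker W_F$, so that $X|_I=\varphi_G$. Since $W_F$ has rank exactly $r$, tangency gives an $X'$ with $W_{F'}(X)+W_F(X')=0$. Thus
$$F'[X(p)p'+X(p')p]+F[X'(p)p'+X'(p')p]$$
is a linear function of $pp'\in S^4E$. Sum it over the pairs $(q_a,q'_a)$. The total is zero, and so are the terms involving $F$. Q.E.D.

### 1.3 The modular forms

Let $\xi,\xi_1,\dots,\xi_n$ be odd characteristics. Define vectors $v_j=v_j(\Omega)\in\mathbb C^g$ by requiring, for all linear forms $l$,
$$l(v_j)=\det(\ell_\xi,\ell_{\xi_1},\dots,\ell_{\xi_{j-1}},l,\ell_{\xi_{j+1}},\dots,\ell_{\xi_n}).$$
They lie in $\ker\ell_\xi$, and they form a basis of it when the $g$ gradients are independent. Put
$$F_{ijk}(\Omega)=\partial_{v_i}\partial_{v_j}\partial_{v_k}\vartheta[\xi](0,\Omega).$$
Let $\mathcal Z$ be the analytic subspace of the Siegel space $\mathcal H_g$ defined by the minors of size $r+1$ of $(*)$ with these coefficients, for all choices of $\xi,\xi_1,\dots,\xi_n$.

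**1.3.1 Proposition.**

(i) *The minors are modular forms of weight $(r+1)(3g+4)/2$ for Igusa's group $\Gamma(4,8)$, and $\mathcal Z$ is invariant under $\mathrm{Sp}(2g,\mathbb Z)$.*

(ii) *If $\ell_\xi\ne0$ and $\operatorname{rank}W_{F_\xi}\le r$ at $\Omega$ for all odd $\xi$, then $\Omega\in\mathcal Z$.*

*Proof.* Let $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Gamma(4,8)$. Put $M={}^t(C\Omega+D)^{-1}$, and let $\rho=\det(C\Omega+D)^{1/2}$ be the automorphy factor of the theta constants. By [MSV, 1.5.1, 2.2.1], $\ell_\xi(Mz,\gamma\Omega)=\rho\,\ell_\xi(z,\Omega)$, and the same law holds for $m_\xi$ when $\ell_\xi(z,\Omega)=0$. Therefore $v_j(\gamma\Omega)=\rho^{g+1}Mv_j(\Omega)$ and $F_{ijk}(\gamma\Omega)=\rho^{3g+4}F_{ijk}(\Omega)$.

For arbitrary $\gamma\in\mathrm{Sp}(2g,\mathbb Z)$ the same laws hold up to eighth roots of unity and a permutation of the odd characteristics [I, Ch. V]. So $\gamma$ permutes the minors up to units. This proves (i).

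The cubic with coefficients $F_{ijk}$ is the pullback of $F_\xi$ by a linear map $\mathbb C^n\to\ker\ell_\xi$. This map is a limit of isomorphisms, which gives (ii). Q.E.D.

**1.3.2 Remark.** The elementary symmetric functions of the eighth powers of the minors are modular forms of level one with the same zero set.

## 2. The cubic form of a Prym variety

### 2.1 Odd characteristics

Let $C$ be a smooth curve of genus $g+1$. Let $\pi:\tilde C\to C$ be the étale double cover given by a point $\eta$ of order two, and let $\iota$ be its involution. We use Mumford's description [M] of the Prym variety and its theta divisor:
$$P^+=\{L\mid \operatorname{Nm}L\cong K_C,\ h^0(L)\text{ even}\},\qquad \Xi=\{L\in P^+\mid h^0(L)>0\}.$$
The tangent space $V$ of $P^+$ is dual to the space of anti-invariant holomorphic 1-forms on $\tilde C$. If $H^0(L)$ has basis $s_1,s_2$ and the form $s_1\iota^*s_2-s_2\iota^*s_1$ is nonzero, then $\Xi$ is smooth at $L$ and this form defines its tangent hyperplane.

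Suppose that $\kappa$ and $\kappa\eta$ are odd theta characteristics of $C$. We call the pair *good* if their spaces of sections are spanned by single sections $s$ and $t$ without common zero. Then $s$ and $t$ are an invariant and an anti-invariant section of $L=\pi^*\kappa$, and they span $H^0(L)$. The divisor $\Xi$ is symmetric about $L$ and smooth there, with tangent hyperplane $st=0$. So $L$ defines an odd characteristic $\xi$ of the Prym variety. There are $2^{g-1}(2^g-1)$ pairs $\{\kappa,\kappa\eta\}$ with both members odd. If all of them are good, they therefore account for all odd $\xi$.

**2.1.1 Lemma.** *If $C$ is general, all these pairs are good.*

*Proof.* The symplectic group over $\mathbb F_2$ is doubly transitive on odd characteristics. So curves with two distinct odd theta characteristics form an irreducible finite cover of $\mathcal M_{g+1}$. Goodness is an open condition on this cover. It holds for the sums of two disjoint sets of $g$ Weierstrass points on a hyperelliptic curve. Q.E.D.

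### 2.2 The Macaulay cubic

Let $C$ be nonhyperelliptic and let $R=\bigoplus H^0(kK_C)$. If $a,b\in R_1$ have no common zero, then $R$ is free over $\mathbb C[a,b]$. The quotient $A=R/(a,b)$ is a Gorenstein algebra generated by $A_1$, with Hilbert function $(1,n,n,1)$ (cf. [IR]). Its *Macaulay cubic* is the form $\alpha\mapsto\alpha^3\in A_3\cong\mathbb C$ on $A_1$. This cubic is concise, and $I=\ker(S^2A_1\to A_2)$.

**2.2.1 Theorem.** *Let $C$ be nonhyperelliptic, and let $\xi$ come from a good pair with sections $s,t$. Then $F_\xi$ is isomorphic to the Macaulay cubic of $R/(s^2,t^2)$.*

*Proof.* Put $a=s^2$ and $b=t^2$. After scaling $t$ we may assume that $H=a-b$ has simple zeros. Since $\pi^*H=(s+t)(s-t)$, the divisor $D=x_1+\dots+x_{2g}$ of $s+t$ maps bijectively to that of $H$. For a meromorphic 1-form $\theta$ on $\tilde C$, let $\langle\theta\rangle$ be the sum of its residues on $D$.

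For small $\alpha\in H^0(K_C)$, lift the zeros of $H+\alpha$ to points $x_k(\alpha)$ near $x_k$. The bundle $\mathcal O(\sum x_k(\alpha))$ lies on $\Xi$. Its displacement $u(\alpha)\in V$ from $L$ is given by
$$u(\alpha)(\omega)=\sum_k\int_{x_k}^{x_k(\alpha)}\omega=\sum_{j\ge1}\frac{(-1)^j}{j}\big\langle(\alpha/H)^j\omega\big\rangle .$$
The second equality is the argument principle followed by integration by parts. Let $u_j$ be the term of degree $j$.

We first find the kernel of $u_1$. If $\omega$ is invariant, then $\langle(\alpha/H)\omega\rangle=0$ by the residue theorem on $C$. So $u_1(\alpha)=0$ exactly when the principal part of $\alpha/H$ along $D$ is that of some $\psi\in H^0(\mathcal O(D))$. Equivalently, $\alpha/H-\psi-\iota^*\psi$ is constant. Now $H^0(\mathcal O(D))$ is spanned by $1$ and $s/(s+t)$, and
$$\frac{s}{s+t}+\frac{s}{s-t}=\frac{2a}{H}.$$
Hence $\ker u_1$ is spanned by $a$ and $b$, and $u_1$ induces an isomorphism $A_1\to T_L\Xi$.

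Near $L$, the divisor $\Xi$ expresses the coordinate $st$ as an odd function on $T_L\Xi$. This function has no linear term, and its cubic term is $cF_\xi$ with $c\neq0$. Substituting $u(\alpha)$ gives
$$cF_\xi(u_1(\alpha))=u_3(\alpha)(st)=-\tfrac13\langle\alpha^3st/H^3\rangle .$$
Put $\theta_\pm=\alpha^3(s\pm t)^2/H^3$, so that $4\alpha^3st/H^3=\theta_+-\theta_-$. Since $\theta_-=\iota^*\theta_+$, the residue theorem gives $\langle\theta_-\rangle=-\langle\theta_+\rangle$. The form $\theta_+=\alpha^3/(H(s-t)^2)$ has at most simple poles on $D$, where $(s-t)^2=4a$. Therefore
$$cF_\xi(u_1(\alpha))=-\frac1{24}\sum_{H=0}\operatorname{Res}\frac{\alpha^3}{aH}.$$
The functional $\beta\mapsto\sum_{H=0}\operatorname{Res}\beta/(aH)$ on $R_3$ is nonzero because $H^1(2K_C)=0$. It kills $HR_2$, and it kills $aR_2$ by the residue theorem. So it is an isomorphism $A_3\to\mathbb C$. Q.E.D.

### 2.3 Vanishing of the minors

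**2.3.1 Proposition.** *If $C$ has gonality at least $5$, every Macaulay cubic $F$ of $C$ has $d(F)\ge2$.*

*Proof.* Identify $A_1$ with a complement $E$ of the span of $a,b$ in $R_1$. By freeness, each $q\in I$ can be written uniquely in $R$ as
$$q=a\varphi_a(q)+b\varphi_b(q)+\psi_q(a,b),$$
with $\varphi_a(q),\varphi_b(q)\in E$ and $\psi_q$ quadratic. These relations are all the quadrics through the canonical curve. The two components of the map
$$S^4E\longrightarrow R_4/(a,b)^2R_2=aA_3\oplus bA_3$$
are quartics $G_a,G_b\in Q(F)$, with associated maps $\varphi_a,\varphi_b$. We show that they are independent modulo $E^*F$.

Suppose not. After changing the basis of the pencil we have $G_a=lF$, so $\varphi_a=\partial_l$. Replacing $E$ by $\{x-l(x)a\mid x\in E\}$ makes $\varphi_a=0$. By Petri's theorem, the scheme $Z=C\cap\{b=0\}$ is then cut out in its hyperplane by quadrics of the form $q-c_qa^2$. So $Z$ is invariant under the reflection $a\mapsto-a$.

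The fixed locus of this reflection consists of the hyperplane $a=0$, which misses $Z$, and the point $o$ where $E$ vanishes. If $o$ were on $Z$, all $c_q$ would vanish and all the quadrics would be singular at $o$. This is impossible because $Z$ lies on a smooth curve. So the reflection acts freely on $Z$.

We can therefore choose a subscheme $Z_1\subset Z$ of length two disjoint from its image $Z_2$. The divisor $Z_1+Z_2$ has degree four and lies in a plane containing $Z_1$ and $o$. By Riemann–Roch it moves in a pencil, a contradiction. Q.E.D.

**2.3.2 Corollary.** *For $g\ge6$, $\mathcal Z$ contains the preimage of $\mathcal P_g$.*

*Proof.* A general curve of genus at least $7$ has gonality at least $5$. By 2.1.1, 2.2.1, 2.3.1 and 1.1.2, the general Prym variety satisfies the hypothesis of 1.3.1(ii). Finally, $\mathcal Z$ is closed. Q.E.D.

## 3. A family of generalized Prym varieties

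### 3.1 The grid

From now on $g\ge21$.

**3.1.1 Lemma.** *There is an integer $N$ prime to $g$ with $5\le N<g/4$.*

*Proof.* If $5\nmid g$, take $N=5$. If $g=25$ or $35$, take $N=6$. Otherwise $5\mid g$ and $g\ge30$, and we take the least prime $N\ge7$ not dividing $g$. If $N=7$ the bound is clear. If $N=11$, then $g\ge70$. If $N\ge13$, then $g$ is divisible by $35$ times the prime preceding $N$, so $g>35N/2$ by Bertrand's postulate. Q.E.D.

Fix such an $N$. Let $\Gamma$ be the graph with vertex set $\mathbb Z/g$, *horizontal* edges $(k,k+1)$ and *vertical* edges $(k,k+N)$. The edges of each kind form one oriented circle through all the vertices. The graph is a square grid on a torus, in which *face $k$* has corners $k,\ k+1,\ k+N,\ k+N+1$.

Cut the horizontal circle at some point to obtain a linear order, adjoin a least element $*$, and put $\sigma(x,y)=\operatorname{sgn}(x-y)$. For an odd number of points of the circle, let $o(x_1,\dots,x_k)$ be the Pfaffian of $\sigma$ on $(x_1,\dots,x_k,*)$. It is zero if two points coincide. Otherwise it is the sign of the permutation ordering the points, up to a sign depending only on $k$. Since $k$ is odd, it does not depend on the cut.

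Define $\sigma'$ and $o'$ in the same way for the vertical circle. For a set $S$ of an odd number of vertices, $\varepsilon(S)=o(S)o'(S)$ is independent of the ordering of $S$. Put
$$\Phi(y)=\sum_{|S|\text{ odd}}\varepsilon(S)\prod_{k\in S}y_k=\sum y_k+\Phi_3+\Phi_5+\cdots .$$

### 3.2 The theta divisor

Let $\mu\ne0,1$. For each vertex $k$, take a double cover $\tilde C_k$ of $\mathbb P^1$ with ramification points $p_k^+,p_k^-,q_k^+,q_k^-$ over $0,1,\infty,\mu$. Glue $p_k^+$ to $p_{k+1}^-$ and $q_k^+$ to $q^-_{k+N}$. The resulting curve $\tilde C$ has an involution $\iota$ whose fixed points are exactly the nodes, and which preserves the branches there. The quotient $C$ is a stable curve of genus $g+1$.

Beauville [B1, §§3, 6] proves the following for such covers. The Prym variety $P_\mu$ is a principally polarized abelian variety, lies in $\mathcal P_g$, and varies holomorphically with the cover. Its theta divisor is described by $P^+$ and $\Xi$ as in 2.1, with $K_C$ the dualizing sheaf. Pullback to the normalization is an isogeny onto the Prym variety of the normalized cover, which here is $\prod\operatorname{Pic}^0(\tilde C_k)$.

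For any $\mu\in\mathbb C$, let $y(z)$ be the inverse of the series $z=\int_0^y(1+(2-4\mu)y^2+y^4)^{-1/2}dy$. It is odd, its coefficients are polynomials in $\mu$, and
$$y(z)=z+\lambda z^3+\cdots,\qquad\lambda=(1-2\mu)/3 .$$

**3.2.1 Proposition.** *The divisor $\Xi$ has a centre of symmetry $L_0$ near which its equation is*
$$\Phi\big(y(z_0),\dots,y(z_{g-1})\big)=0,$$
*where $z_k$ is a linear coordinate on $\operatorname{Pic}^0(\tilde C_k)$.*

*Proof.* Fix $L\in P^+$ and an isomorphism $\operatorname{Nm}L\cong K_C$. The norm of a section of $L|_{\tilde C_k}$ is a 1-form on $\mathbb P^1$ with at most simple poles at $0,1,\infty,\mu$. Under a node $x$ the fibre of $\operatorname{Nm}L$ is $L_x^{\otimes2}$, and the residues on the two branches are opposite. So we can choose bases of the fibres $L_x$ with the following property. If a section has values $A^+,A^-,B^+,B^-$ at $p_k^+,p_k^-,q_k^+,q_k^-$, then its norm has residues
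$$(A^+)^2,\quad-(A^-)^2,\quad-(B^+)^2,\quad(B^-)^2 .$$
The bundle $L|_{\tilde C_k}$ has degree two. By the residue theorem, its sections form a plane in $\mathbb C^4$ on which the sum of these four expressions vanishes.

The bundle $\mathcal O(q_k^++q_k^-)\cong\mathcal O(p_k^++p_k^-)$ has a section $s_k$ vanishing at $q_k^\pm$ and a section $t_k$ vanishing at $p_k^\pm$. Scale them so that their norms have residues $(1,-1,0,0)$ and $(0,0,-1,1)$. Define $L_0$ by gluing these bundles so that the $s_k$ agree at the nodes, and likewise the $t_k$. Then $\operatorname{Nm}L_0\cong K_C$. Also $h^0(L_0)=2$, because each of the two circles is connected. The involution lifts to $L_0$, fixing the $s_k$ and negating the $t_k$. Thus $L_0$ lies on $\Xi$ and is a centre of symmetry.

For $L$ near $L_0$, the $k$-th plane is an isotropic plane near $\{A^+=A^-,\ B^+=B^-\}$. It therefore has equations
$$A^+-A^-=y_k(B^++B^-),\qquad B^+-B^-=y_k(A^++A^-)$$
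for a unique small $y_k$.

We relate $y=y_k$ to the linear coordinate. The plane contains the vector $\big(\frac{1+y^2}2,\frac{1-y^2}2,y,0\big)$. The norm of this section vanishes at $\mu$ and at $x=(1+y^2)^2/4y^2$. So $L|_{\tilde C_k}=\mathcal O(q_k^-+\tilde x)$ with $\tilde x$ over $x$. Substitution gives
$$\frac{dx}{\sqrt{x(x-1)(x-\mu)}}=\pm\frac{4\,dy}{\sqrt{1+(2-4\mu)y^2+y^4}} .$$
Hence $y_k=y(z_k)$ for a suitable linear coordinate $z_k$.

A global section of $L$ is a choice of a vector in each plane such that $A_k^+=A^-_{k+1}$ and $B_k^+=B^-_{k+N}$. Put $\bar A_k=A_k^++A_k^-$ and $\bar B_k=B_k^++B_k^-$. Let $Y=\operatorname{diag}(y_k)$ and $\mathbf 1={}^t(1,\dots,1)$. Summing the jumps along the two circles turns the gluing conditions into
$$\bar A=A_*\mathbf 1+\sigma Y\bar B,\qquad{}^t\mathbf 1Y\bar B=0,\qquad\bar B=B_*\mathbf 1+\sigma'Y\bar A,\qquad{}^t\mathbf 1Y\bar A=0,$$
with two auxiliary unknowns $A_*,B_*$.

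Now extend the matrices $\sigma,\sigma',Y$ to the index $*$, with $y_*=t$. Up to sign, the determinant of this square system is the coefficient of $t^2$ in
$$\det\begin{pmatrix}1&-\sigma Y\\-\sigma'Y&1\end{pmatrix}=\det(1-\sigma Y\sigma'Y).$$
For skew matrices $U,U'$ one has the standard expansion
$$\det(1-UU')=\Big(\sum_{|S|\text{ even}}\operatorname{Pf}U_S\operatorname{Pf}U'_S\Big)^2.$$
With $U=\sigma$ and $U'=Y\sigma'Y$, it shows that the coefficient is $\Phi(y)^2$. So the stated equation defines $\Xi$ as a set near $L_0$. The equation has nonzero linear term and $\Xi$ is reduced, so it defines $\Xi$ as a divisor. Q.E.D.

Let $e_k$ be the basis of $V$ dual to the $z_k$, and let $E=\{\sum z_k=0\}$. The cubic form at $L_0$ is
$$F_\mu=\Big(\Phi_3+\lambda\sum z_k^3\Big)\Big|_E ,$$
and this formula defines $F_\mu$ for all $\mu\in\mathbb C$.

Applying $\iota$ to the component $\tilde C_k$ alone gives an automorphism $\iota_k$ of the polarized variety $P_\mu$, which changes the sign of $z_k$ only. Thus $\sum z_j$ and the forms $\sum z_j-2z_k$ are all proportional to gradients of odd theta functions. These forms span $V^*$. So in 1.3 we can take $\xi$ to be the characteristic of $L_0$ and choose the $\xi_j$ so that the $v_j$ form a basis of $E$. By 2.3.2 and continuity,
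$$\operatorname{rank}W_{F_\mu}\le r\quad\text{for all }\mu\in\mathbb C.\tag{3.2.2}$$

### 3.3 The limit $\mu=1$

To face $k$ attach the vector
$$D_k=e_k-e_{k+1}-e_{k+N}+e_{k+N+1}.$$
Since $N$ is prime to $g$, these vectors span $E$, with the single relation $\sum D_k=0$.

Triangulate $\mathbb R^2$ with vertex set $\mathbb Z^2$ and edge vectors $\pm(1,0),\pm(0,1),\pm(-1,1)$. Let $T$ be its quotient by the kernel of the map $\mathbb Z^2\to\mathbb Z/g$, $(x,y)\mapsto x+Ny$. This is a triangulated torus whose vertices are the faces of $\Gamma$. The neighbours of $k$ are $k\pm1$, $k\pm(N-1)$ and $k\pm N$.

**3.3.1 Lemma.**

(i) *Every closed edge path in $T$ of length at most four lifts to a closed path in the plane.*

(ii) *For $z=\sum x_kD_k$,*
$$-\tfrac32F_1(z)=6\sum_kx_k^3-3\sum_{\text{edges}}(x_i^2x_j+x_ix_j^2)+6\sum_{\text{triangles}}x_ix_jx_k .$$

*Proof.* The displacement $(x,y)$ of such a path satisfies $|x|\le4<N$ and $|x+Ny|\le4N<g$. Since $g$ divides $x+Ny$, we get $x=y=0$. This proves (i).

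For (ii), expand $6\Phi_3=\sum o(i,j,k)o'(i,j,k)z_iz_jz_k$ using $o(i,j,k)=\sigma(i,j)+\sigma(j,k)+\sigma(k,i)$. Three of the nine sums are divisible by $\sum z_k$, and the other six are equal. On $E$ this gives
$$\Phi_3=-\sum_kz_k(\sigma z)_k(\sigma'z)_k .$$
Write $(a,b,c,d)=(x_k,\,x_{k-N-1},\,x_{k-1},\,x_{k-N})$. Then $z_k=a+b-c-d$. Up to constants independent of $k$,
$$(\sigma z)_k=a-b+c-d,\qquad(\sigma'z)_k=a-b-c+d.$$
The constants do not contribute, because $\sigma$ and $\sigma'$ are skew and $\sum z_k=0$. Since $\lambda=-\frac13$, the $k$-th term of $-F_1$ is
$$\tfrac43(a^3+b^3)+\tfrac23(c^3+d^3)-2(a^2+b^2+cd)(c+d)+4cd(a+b).$$
Summing over $k$ gives (ii). Q.E.D.

## 4. The cubic form of a triangulated torus

### 4.1 Piecewise linear functions

In this section $F=-\frac14F_1$. Thus $F[D_iD_jD_k]=1$ for a triangle, $F[D_i^2D_j]=-1$ for an edge, and $F[D_i^3]=6$. All other monomials give zero.

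Two vertices are *close* if they are equal or adjacent, and *distant* otherwise. For distant $i,j$ we have $D_iD_j\in I$. By 3.3.1(i), balls of radius two in the plane embed in $T$, and pairwise adjacent vertices span a simplex. The closed star $\operatorname{St}(i)$ is a hexagon.

Regard $x=\sum x_kD_k\in E$ as a piecewise linear function on $T$, modulo constants. If the edge $kl$ lies in the triangles $klj$ and $klj'$, then
$$F[D_kD_lx]=x_j+x_{j'}-x_k-x_l .$$
This vanishes exactly when $x$ is affine across the edge. Otherwise we say that $x$ *bends* there. Using $\sum D_l=0$, we see that $D_kx\in I$ if and only if $x$ is affine on $\operatorname{St}(k)$.

**4.1.1 Lemma.** *Let $\Sigma\subset T$ be a disjoint union of contractible subcomplexes, possibly empty. If $x$ bends only along edges of $\Sigma$, then $x$ is constant on $T-\Sigma$.*

*Proof.* A regular neighbourhood of $\Sigma$ is a union of disjoint discs. So $T-\Sigma$ is connected and its loops generate $H_1(T)$. On $T-\Sigma$, the form $dx$ is the restriction of a translation invariant 1-form. The periods of this form vanish, so it is zero. Q.E.D.

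Taking $\Sigma$ empty shows that $F$ is concise.

For a linear function $h$ on $\mathbb Z^2$ put
$$L_i=\sum_{j\text{ adjacent to }i}h(j-i)D_j,\qquad R_i(h)=D_iL_i ,$$
where $j-i$ denotes the edge vector. The function $L_i$ is affine on $\operatorname{St}(i)$, so $R_i(h)\in I$.

**4.1.2 Lemma.** *The $R_i(h)$ and the products $D_iD_j$ of distant vertices generate an ideal containing $S^4E$.*

*Proof.* We use the usual reduction in the Chow ring of a toric variety. Modulo the ideal, a monomial vanishes unless its support is a simplex. Moreover $D_i\sum_{j\text{ close to }i}f(j)D_j=0$ for every affine function $f$ on $\operatorname{St}(i)$.

A quartic monomial supported on a simplex has a factor $D_i^2$. Choose $f$ equal to $1$ at $i$ and to $0$ at the other vertices of the simplex. The relation rewrites the monomial as a combination of monomials with larger support. Repeating this, we reach supports with four vertices, and these monomials vanish. Q.E.D.

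### 4.2 The space $Q(F)$

**4.2.1 Proposition.** *We have $d(F)=2$. For each $h\neq0$ there is a $G\in Q(F)$ such that $\varphi_G(R_i(h))=D_i$ for all $i$, and $\varphi_G(D_iD_j)=0$ for all distant $i,j$.*

*Proof.* Let $G\in Q(F)$ and $\varphi=\varphi_G$. Congruences are modulo $I$.

*Step 1: for distant $i,j$, the vector $X_{ij}=\varphi(D_iD_j)$ is a combination of $D_i$ and $D_j$.*

We have $F[D_kD_lX_{ij}]=G[D_iD_jD_kD_l]$, and this is zero if the four vertices split into two distant pairs. So $X_{ij}$ can bend along $kl$ only if both ends are close to $i$, or both are close to $j$, or one end is a common neighbour of $i$ and $j$. Let $\Sigma$ be the union of $\operatorname{St}(i)$, $\operatorname{St}(j)$ and the edges at common neighbours.

If there is no common neighbour, $\Sigma$ consists of two disjoint hexagons. Otherwise, by 3.3.1(i), all common neighbours are visible in a single lift to the plane, and $\Sigma$ lies in the ball of radius two about one of them. There are then two possibilities:

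- $\Sigma$ consists of two hexagons meeting at a vertex;
- $\Sigma$ consists of two hexagons sharing an edge, with a free edge attached at each end of that edge.

In every case 4.1.1 applies, and every vertex other than $i$ and $j$ lies in the closure of $T-\Sigma$. This proves the assertion.

*Step 2: there are constants $c_i$ with $X_{ij}=c_jD_i+c_iD_j$.*

Let $j,k$ be adjacent and both distant from $i$. By (1.1.1), $D_kX_{ij}\equiv D_jX_{ik}$. Since $D_jD_k\notin I$, the coefficient of $D_j$ in $X_{ij}$ equals that of $D_k$ in $X_{ik}$. The vertices distant from $i$ span a connected graph: those at distance two form a cycle, and each of the others is joined to this cycle along a shortest path to $i$. So the coefficient depends only on $i$.

*Step 3: the values on the $R_i(h)$.*

Let $\partial$ be the derivation of the polynomial ring in independent variables $D_k$ given by $\partial D_k=c_k$. Step 2 says that $\varphi=\partial$ on distant products.

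For $k$ distant from $i$, apply (1.1.1) to $D_k\cdot R_i(h)=L_i\cdot D_iD_k$. This gives $D_k\varphi(R_i(h))\equiv c_iD_kL_i$. So $\varphi(R_i(h))-c_iL_i$ bends only along edges of $\operatorname{St}(i)$, and by 4.1.1 it is a multiple of $D_i$. We may therefore write
$$\varphi(R_i(h))=\partial R_i(h)+w_i(h)D_i ,$$
with $w_i$ linear in $h$.

Now let $i,k$ be adjacent. The function $L_i-L_k$ takes the value $h(k-i)$ at every vertex close to both. In the polynomial ring this gives
$$D_kR_i(h)-D_iR_k(h)=h(k-i)D_iD_k\sum_jD_j+\sum_ax_aq_a ,$$
where the $q_a$ are distant products and the $x_a$ are linear. Apply (1.1.1) to the image of this identity in $S^3E$. Separately, apply $\partial$ to the identity and reduce modulo $\sum D_j$ and $I$. Subtracting the two results, and using $D_iD_k\notin I$, we obtain
$$w_k(h)-w_i(h)=h(k-i)\sum_jc_j .$$
Summing along the closed path $0,1,\dots,g$, with $h(1,0)\ne0$, gives $\sum c_j=0$. Hence $w_i=w$ is independent of $i$.

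*Step 4: conclusion.*

We have defined a linear map $G\mapsto(c,w)$ from $Q(F)$ to a space of dimension $(g-1)+2$. It is injective by 4.1.2, so $d(F)\le2$. By (3.2.2) and 1.1.2, $d(F)\ge2$. Thus the map is bijective. The required $G$ is obtained by taking $c=0$ and $w(h)=1$. Q.E.D.

**4.2.2 Corollary.** *Let $k_1,k_2,k_3$ be pairwise distant, and suppose that no neighbour of $k_1$ is close to both $k_2$ and $k_3$. If $F'$ is tangent at $F$, then $F'[D_{k_1}D_{k_2}D_{k_3}]=0$.*

*Proof.* For each neighbour $j$ of $k_1$, the monomial $D_{k_1}D_jD_{k_2}D_{k_3}$ splits into two distant products. So there is a relation
$$R_{k_1}(h)\cdot D_{k_2}D_{k_3}=\sum_jh(j-k_1)\,q_jq_j'$$
in which all $q_j,q_j'$ are distant products. Apply 1.2.1 with the quartic $G$ of 4.2.1. Q.E.D.

## 5. The tangent space of $\mathcal Z$

### 5.1 The heat equation

Fix a basis vector $e=e_k$, and write points of $V$ as $x+\zeta e$ with $x\in E$. Write $\Phi(y(z))=\zeta+m+m_5+\cdots$, with $m$ cubic and $m_5$ quintic. Its zero set is a graph $\zeta+f(x)=0$, where
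$$f=F_\mu+f_5+\cdots,\qquad f_5=(m_5-m\,\partial_em)|_E .$$
The coefficients of $f_5$ are polynomials in $\mu$.

For $\mu\ne0,1$, let $\Omega_\mu$ be a period matrix of $P_\mu$. Identify the tangent space of $\mathcal H_g$ at $\Omega_\mu$ with $S^2V$, and let $\mathcal T_\mu\subset S^2V$ be the Zariski tangent space of $\mathcal Z$.

**5.1.1 Lemma.** *If $v\in E$ and $v^2\in\mathcal T_\mu$, then $\partial_v^2f_5$ is tangent at $F_\mu$.*

*Proof.* By 3.2.1, the odd theta function of $L_0$ is $\vartheta=U\cdot(\zeta+f)$ with $U$ an even unit. By the heat equation, its derivative in the direction $v^2$ is a nonzero constant times $\partial_v^2\vartheta$. After rescaling the parameter $t$, the graph function therefore varies to first order as
$$f+t\big(\partial_v^2f+2\,\partial_v\log U\cdot\partial_vf\big),$$
with $\partial_v\log U$ evaluated on the graph. The cubic term of this expression is $F_\mu+t(\partial_v^2f_5+l\,\partial_vF_\mu)$ for some $l\in E^*$. Up to a unit scalar, this is the cubic form of the deformed divisor, once its tangent hyperplane is projected onto $E$. We saw in 3.2 that the $v_j$ can be chosen to form a basis, so the minors of this cubic vanish modulo $t^2$. Finally, $l\,\partial_vF_\mu$ is tangent at $F_\mu$. Q.E.D.

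### 5.2 Chords

Let $H_k$ and $V_k$ be the midpoints of the edges $(k,k+1)$ and $(k,k+N)$. Face $k$ determines a *chord*, that is, a formal difference of two points, on each circle:
$$\alpha_k=H_k-H_{k+N},\qquad\alpha'_k=V_k-V_{k+1}.$$
Extend $\sigma,\sigma',o,o'$ multilinearly. For two chords with four distinct endpoints, $\sigma$ (or $\sigma'$) is $\pm2$ if they cross and $0$ if they do not.

**5.2.1 Lemma.** *Let $i\ne j$ be vertices of $\Gamma$, let $v=e_i-e_j$, and let $\delta$ be the chord $j-i$ on either circle. Let $k_1,k_2,k_3$ be faces, no two of which share a corner. For cyclic permutations $(a,b,c)$ of $(1,2,3)$ put*
$$\omega_a=\sigma(\delta,\alpha_{k_a})\,\sigma(\alpha_{k_b},\alpha_{k_c}),\qquad\omega'_a=\sigma'(\delta,\alpha'_{k_a})\,\sigma'(\alpha'_{k_b},\alpha'_{k_c}).$$
*Then, for $\mu=1$,*
$$\partial_v^2f_5[D_{k_1}D_{k_2}D_{k_3}]=-2\sum_{a\ne b}\omega_a\omega'_b .$$

*Proof.* Abbreviate $D_{k_a},\alpha_{k_a},\alpha'_{k_a}$ to $D_a,\alpha_a,\alpha'_a$. The three faces are pairwise distant in $T$, so $m[\,\cdot\,D_bD_c]$ vanishes on $E$. Hence
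$$\gamma_a=m[e_kD_bD_c]=\Phi_3[e_kD_bD_c]$$
is independent of $k$. By the Leibniz rule, the left side of the formula equals
$$m_5[v^2D_1D_2D_3]-\sum_am[v^2D_a]\gamma_a .$$
Here $m=\Phi_3+\lambda\sum z_k^3$ and $m_5=\Phi_5+\lambda\sum z_k^3\,\partial_{e_k}\Phi_3+\lambda'\sum z_k^5$ for some constant $\lambda'$. Because the $D_a$ have disjoint supports, the term with $\lambda'$ contributes nothing and the two terms with $\lambda$ cancel. Since $\Phi$ has degree one in each variable, we are left with $-2\Delta$, where
$$\Delta=\Phi_5[e_ie_jD_1D_2D_3]-\sum_a\Phi_3[e_ie_jD_a]\gamma_a .$$

Each bracket is a signed sum of values of $\varepsilon=oo'$ over the corners of the faces involved. In $o$, move each corner to the midpoint of the horizontal side of its face on which it lies. In $o'$, move it to the midpoint of the vertical side. This replaces $D_a$ by $\alpha_a\otimes\alpha'_a$. Expansion of the Pfaffians along $*$ gives
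$$o(x,\alpha_b,\alpha_c)=\sigma(\alpha_b,\alpha_c),\qquad o(i,j,\alpha_a)=\sigma(\delta,\alpha_a),$$
$$o(i,j,\alpha_1,\alpha_2,\alpha_3)=\omega_1+\omega_2+\omega_3,$$
and likewise for $o'$. The move does not change any term whose vertices are distinct. Computing $\gamma_a$ with a vertex $k$ that is not a corner, we find $\gamma_a=\sigma(\alpha_b,\alpha_c)\sigma'(\alpha_b',\alpha_c')$. So the move turns $\Delta$ into
$$\Big(\sum\omega_a\Big)\Big(\sum\omega_a'\Big)-\sum\omega_a\omega_a' .$$

It remains to check that terms with a repeated vertex cause no net change. Suppose that $i$ is a corner of face $k_a$. A term using this corner is zero before the move. After the move, $i$ is next to a midpoint on each circle, and deleting these two adjacent pairs multiplies the term by a sign. The sign is positive at the corners $k_a$ and $k_a+N+1$ and negative at the other two, so it cancels the coefficient of the corner in $D_a$.

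Thus the move adds $1$ to $\Phi_3[e_ie_jD_a]$, and it adds $o(j,\alpha_b,\alpha_c)\,o'(j,\alpha_b',\alpha_c')=\gamma_a$ to the quintic bracket. These changes cancel in $\Delta$. The same holds for $j$. Terms in which both $i$ and $j$ are repeated have been counted twice, but their sum is the sum of the coefficients of the third face, which is zero. Q.E.D.

**5.2.2 Proposition.** *Let $\mu=1$, and let $i\ne j$ be vertices not joined by an edge of $\Gamma$. Then $\partial^2_{e_i-e_j}f_5$ is not tangent at $F_1$.*

*Proof.* After translating we may take $i=0$ and $j=d$, with $2\le d\le g-2$ and $d\ne N,\ g-N$. The number $N$ cannot divide both $d$ and $g-d$. So after interchanging $i$ and $j$ if necessary, we are in one of two cases:

(a) $d\le N+3$. Then $N\nmid d$, and we put $l_0=4$.

(b) $N+4\le d\le g-N-4$ and $N\nmid g-d$. We put $l_0=3$.

Let $J=\{l_0,\dots,l_0+N-1\}$. Consider the triples of faces with
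$$k_1\in\{-N,\,1-N\},\qquad k_2,k_3\in J,\qquad2\le|k_2-k_3|\le N-2 .$$
Since $g>4N$, both $k_2$ and $k_3$ are at cyclic distance at least $N+2$ from $k_1$ in $\mathbb Z/g$. So no two of the three faces share a corner. For a neighbour $k$ of $k_1$ in $T$, the vertices close to $k$ at such a distance from $k_1$ lie in one of the pairs $\{k+N-1,k+N\}$ and $\{k-N+1,k-N\}$. Hence 4.2.2 applies to these triples.

On the horizontal circle, $\alpha_{k_1}$ crosses $\delta$ but crosses neither $\alpha_{k_2}$ nor $\alpha_{k_3}$, and these last two cross each other. Thus $\omega_1\ne0$ and $\omega_2=\omega_3=0$. Suppose that the cubic in the statement is tangent. Then 4.2.2 and 5.2.1 give $\omega_2'+\omega_3'=0$ for all our triples.

We translate this into a statement about arcs of the vertical circle. Let $u(l)$ be $1$ if $V_l$ lies on the arc from $0$ to $d$, and $0$ otherwise. Define $w_k(l)$ in the same way for the open arc from $V_k$ to $V_{k+1}$. For fixed $k_1$ and $l\in J$ put
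$$\mathbf x_l=\big(u(l+1)-u(l),\ w_{k_1}(l+1)-w_{k_1}(l)\big).$$
Then $\omega_2'+\omega_3'=\pm4\det(\mathbf x_{k_2},\mathbf x_{k_3})$. So if $J$ is ordered cyclically, any two nonconsecutive $\mathbf x_l$ are dependent. Also $\sum\mathbf x_l=0$, because no endpoint of either arc lies on the segment from $V_{l_0}$ to $V_{l_0+N}$.

It follows that all the $\mathbf x_l$ lie on one line. To see this, number them cyclically and suppose that $\mathbf x_1,\mathbf x_2$ are independent. Then $\mathbf x_0$ is a multiple of $\mathbf x_2$, $\mathbf x_3$ is a multiple of $\mathbf x_1$, and the remaining vectors vanish. The sum is zero, so $\mathbf x_0=-\mathbf x_2$ and $\mathbf x_3=-\mathbf x_1$. These two are independent, but they are not consecutive since $N\ge5$.

Next we count the ones of $u$ on $J$. The arc from $0$ to $d$ lifts to a path $0,N,2N,\dots,d+pg$ in $\mathbb Z$, with $0\le p\le N-1$. A step starts in $J$ modulo $g$ exactly when it passes over a point congruent to $l_0+N-\frac12$. So the count is $p$ in case (a) and $p+1$ in case (b). In case (a), $p\neq0$ because $N\nmid d$. In case (b), $p\ne N-1$ because $N\nmid g-d$. Thus $u$ is not constant on $J$.

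In the same way, each of $w_{-N}$ and $w_{1-N}$ takes the value $1$ exactly $s$ times on $J$, where $0<s<N$ is determined by $N\mid1+sg$. In particular $s$ is prime to $N$.

Two nonconstant functions with values in $\{0,1\}$ and proportional differences are equal or complementary. So each of $w_{-N}$ and $w_{1-N}$ equals $u$ or $1-u$ on $J$. If they are equal to each other, the identity $w_{1-N}(l+1)=w_{-N}(l)$ makes them constant on $J$. If they are complementary, then $N=2s$, which forces $N=2$. Both are contradictions. Q.E.D.

### 5.3 The Prym locus as a component

**5.3.1 Theorem.** *For $g\ge6$ the modular forms of 1.3 vanish on $\mathcal P_g$. For $g\ge21$, $\mathcal P_g$ is an irreducible component of their common zero locus in $\mathcal A_g$, and $\mathcal Z$ is smooth of dimension $3g$ at the period matrices of a general Prym variety.*

*Proof.* The first assertion is 2.3.2. Let $g\ge21$.

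For each pair $i\ne j$, tangency of $\partial^2_{e_i-e_j}f_5$ at $F_\mu$ is a polynomial condition on $\mu$. By 5.2.2, we can choose $\mu\ne0,1$ so that it fails for every pair that is not an edge of $\Gamma$. By 5.1.1, $(e_i-e_j)^2\notin\mathcal T_\mu$ for all these pairs.

Varying the modulus of the single component $\tilde C_k$ keeps the Prym variety in $\mathcal P_g$. The Prym variety remains isogenous to the product of the components, so the variation is in the direction $e_k^2$. Hence $e_k^2\in\mathcal T_\mu$ for all $k$. It follows that $e_ie_j\notin\mathcal T_\mu$ when $i\neq j$ and $ij$ is not an edge.

The automorphisms $\iota_k$ generate a group $(\mathbb Z/2)^g\subset\mathrm{Sp}(2g,\mathbb Z)$ fixing $\Omega_\mu$. By 1.3.1(i) this group preserves $\mathcal T_\mu$. It fixes the $e_k^2$, and it acts on the monomials $e_ie_j$, $i\neq j$, by distinct nontrivial characters. So $\mathcal T_\mu$ is spanned by the monomials it contains. Since $\Gamma$ has $2g$ edges,
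$$\dim\mathcal T_\mu\le g+2g=3g .$$

On the other hand, $\mathcal Z$ contains the preimage of $\mathcal P_g$, which has pure dimension $3g$ and passes through $\Omega_\mu$. Thus $\mathcal Z$ is smooth at $\Omega_\mu$ and coincides with that preimage in a neighbourhood. Therefore $\mathcal P_g$ is a component of the zero locus. By semicontinuity, the bound on the tangent space holds on a dense Zariski-open subset of $\mathcal P_g$. Q.E.D.

## 6. Discussion

The bound $g\ge21$ comes only from the size of the torus in §§3–5. For $g=6$ the equations are vacuous, since the image of $W_F$ lies in a space of dimension $n^2(n^2-1)/12=50<r$. For $g=7$, the condition $d(F)>0$ defines the Iliev–Ranestad divisor among concise cubics in six variables [J]. So the cubics of a general seven-dimensional Prym variety lie on that divisor.

**6.1 Remark.** By 2.2.1, the apolar algebra of $F_\xi$ has the same graded Betti numbers as the canonical curve $C$, whenever $C$ is nonhyperelliptic and $\xi$ comes from a good pair. For trigonal $C$ the Prym variety is a Jacobian [R], and the general Macaulay cubic of $C$ is a Fermat cubic [DZ]. This agrees with the computation for Jacobians in [MSV].

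### 6.2 Questions

(1) Is $\mathcal P_g$ a component of the same zero locus for $7\le g\le20$?

(2) Do the minors for a single characteristic $\xi$ already have the Prym locus as a component?

(3) Is every simple abelian variety in the zero locus a point of $\mathcal P_g$ when $g$ is large?
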